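# A Short Proof of Convergence for Structured Variational Inference in Community Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational inference with pairwise structure (VIPS) was introduced by Yin, Wang and Sarkar for the two-class stochastic blockmodel. Their main theorem states that, from a random initialization, VIPS reaches the true labels up to exponentially small error in two meta iterations and stays there. We give a short, self-contained proof. After one Gaussian approximation in the first iteration, we record only which joint labels of a pair have been ruled out, and the analysis reduces to a four-row table. The original proof splits the graph into six pieces, which the algorithm itself does not do. One further lemma removes this device, so our proof covers the algorithm as stated. It also needs a slightly weaker density condition.

## 1 Introduction

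Variational inference (VI) approximates a posterior distribution by optimizing over a tractable family [2]. The objective is rarely convex, so guarantees for its global optimum need not describe what an iterative algorithm returns.

The stochastic blockmodel (SBM) [3] is a standard setting for studying this gap. The optimum of the mean-field objective is statistically well behaved [4], and batch updates attain optimal rates from an informative start [5, 6]. From a random start, however, the mean-field updates can place every node in one class [7].

Yin, Wang and Sarkar [1] addressed this failure by pairing the nodes at random and allowing dependence within each pair. Their Theorem 1 states that the resulting algorithm, VIPS, succeeds with probability tending to one. We know of no proof other than theirs. It follows two projections of the iterate through six updates, using upper and lower estimates for sums of ratios of exponentials. It also runs these updates on six random subgraphs, which are treated as independent.

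In this paper, we show that most of those estimates can be avoided. First, we measure agreement with the truth separately in the two communities. In these coordinates, crude lower bounds suffice, and a node whose label is in doubt can be counted as wrong. Second, one noise bound that holds for all vectors lets us identify the doubtful nodes by comparing orders of magnitude. To dispense with graph splitting, we add a third observation: a single edge matters to a pair only when two of its logits are nearly tied.

From [1] we keep the four types of pairs, the decomposition into signal and noise, the balance of the first two iterates, the use of Berry–Esseen in the first iteration, and the plan of finishing by comparing logits. No result of [1] is assumed. Following a random first step by a uniform bound on the graph is familiar from majority dynamics [8, 9]; longer random phases have been treated there by graph enumeration [10]. Our Lemma A.1 is the standard cut-norm estimate, used for the SBM in [11]. The variance bound in Lemma A.2 is a second-moment analogue of the read-$k$ inequality [12]. Lemma A.4 adapts the leave-one-out method [13, 14] by revealing the omitted edges only when they are needed.

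Section 2 describes the model and the algorithm. Section 3 states the theorem and outlines the argument, and Section 4 discusses its scope. The complete proof is in Appendix A.

## 2 Preliminaries and the Algorithm

### 2.1 Preliminaries

The $n=2m$ nodes form two communities $G_1,G_2$ of size $m$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $p$ within a community and $q<p$ between communities. As in [1], we assume throughout that
$$p\asymp q\asymp p-q\asymp\rho_n,\qquad \rho_n\to0 .$$
Write $d=n\rho_n$ and
$$t=\frac12\log\frac{p(1-q)}{q(1-p)},\qquad \lambda=\frac1{2t}\log\frac{1-q}{1-p},$$
$$\alpha=\frac{tn}{4}(p-\lambda),\qquad \beta=\frac{tn}{4}(\lambda-q).$$
The ratio $r=p/q$ stays in a compact subset of $(1,\infty)$. We have $2t=\log r+o(1)$ and $\lambda/q=(r-1)/\log r+o(1)$. Since $1<(r-1)/\log r<(r+1)/2$, for large $n$
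$$t\asymp1,\qquad \alpha\ge\beta,\qquad \alpha\asymp\beta\asymp d. \tag{1}$$
Implicit constants depend only on those in the assumptions on $p,q$. We write $\Theta_P$ for a quantity that is both $O_P$ and $\Omega_P$.

We use two classical inequalities. Let $S$ be a sum of independent centered variables bounded in absolute value by $K$, and let $s^2=\operatorname{Var}S$. The Bernstein and Berry–Esseen inequalities are
$$P(|S|\ge\tau)\le2\exp\Big(-\frac{\tau^2}{2s^2+2K\tau/3}\Big),\qquad \sup_\tau|P(S\le\tau)-\Phi(\tau/s)|\le \frac{CK}{s},$$
where $\Phi$ is the standard normal distribution function. By the second, $S$ lies in any given interval of length $\ell$ with probability $O((\ell+K)/s)$.

### 2.2 Variational inference with pairwise structure (VIPS)

The nodes are arranged into ordered pairs $(z_i,y_i)$, $1\le i\le m$, uniformly at random and independently of $A$. Each pair has four possible *states* $00,10,01,11$. The two digits label $z_i$ and $y_i$, with $1$ standing for $G_1$. The true state of a pair is its *type*. The type indicators of distinct pairs have covariance $O(1/n)$, so each type occurs $n/8+O_P(\sqrt n)$ times.

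Pair $i$ carries logits $a_i,b_i,c_i$, called $\theta_i^{10},\theta_i^{01},\theta_i^{11}$ in [1]. They determine a distribution on the states and its marginals:
$$(\psi_i^{00},\psi_i^{10},\psi_i^{01},\psi_i^{11})\propto(1,e^{a_i},e^{b_i},e^{c_i}),\qquad u_{z_i}=\psi_i^{10}+\psi_i^{11},\quad u_{y_i}=\psi_i^{01}+\psi_i^{11}. \tag{2}$$
We work with $w=2u-\mathbf 1\in[-1,1]^n$, and define
$$h_v(w)=2t\sum_{x\text{ outside the pair of }v}(A_{vx}-\lambda)w_x,\qquad \kappa_i=2t(A_{z_iy_i}-\lambda).$$
The three updates of [1] then read
$$a_i\leftarrow h_{z_i}(w)-\kappa_i,\qquad b_i\leftarrow h_{y_i}(w)-\kappa_i,\qquad c_i\leftarrow h_{z_i}(w)+h_{y_i}(w). \tag{3}$$

**Algorithm 1 (VIPS [1]).** Start from $u^0$ with all logits zero. Apply the updates (3) cyclically in the order $a,b,c$, each to all pairs at once. After every update, recompute $u$ by (2).

We call one update a *step*, and write $u^k,w^k$ for the vectors after step $k$. Three steps form a meta iteration, so $u^6$ is the vector $u_3^{(2)}$ of [1].

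## 3 Main results

We measure the agreement of $w$ with each community by
$$g_1(w)=\frac8n\sum_{v\in G_1}w_v,\qquad g_2(w)=-\frac8n\sum_{v\in G_2}w_v .$$
Both lie in $[-4,4]$ and equal $4$ at the truth. Let $R_{vx}=A_{vx}-\mathbb EA_{vx}$ when $v,x$ are in different pairs, and $R_{vx}=0$ otherwise. Then, uniformly in $v$ and $w$,
$$h_v(w)=\bar h_v(w)+2t(Rw)_v+O(\rho_n),\qquad \bar h_v=\begin{cases}\alpha g_1+\beta g_2,&v\in G_1,\\ -(\beta g_1+\alpha g_2),&v\in G_2.\end{cases} \tag{4}$$

**Theorem 1 (Convergence with known parameters).** *Let the entries of $u^0$ be i.i.d. Bernoulli$(\frac12)$, independent of the graph and the pairing, and suppose $\sqrt n\rho_n\to\infty$. With probability tending to one, there is $z^*\in\{\mathbf 1_{G_1},\mathbf 1_{G_2}\}$ such that the iterates of Algorithm 1 satisfy*
$$\|u^k-z^*\|_1\le3ne^{-\beta}=n\exp(-\Omega(n\rho_n))\qquad\text{for all }k\ge6 .$$

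**Remark 1.** This contains Theorem 1 of [1], which assumes $\sqrt n\rho_n=\Omega(\log n)$. Here every step uses the same matrix $A$.

*Outline of the proof.* The noise in (4) has average size $O(\sqrt d)$ for every $w$ (Lemma A.1). Step 1 produces a signal $\Delta$ with $\sqrt d\ll|\Delta|\ll d$ (Lemma A.2). Comparing these three scales rules out enough states to give $g_1\ge2$ and $g_2=4$ after step 5, up to $o_P(1)$ (Lemma A.3).

At step 6, a pair of type $11$ therefore receives $c\ge4\alpha+8\beta$, apart from noise. The signal in $a$ or $b$ can never exceed $4\alpha+4\beta$, so the true state wins. The other types are decided by signs. Lemma A.4 shows that the noise is negligible at every node, and the same inequalities then persist at all later steps.

**Remark 2.** Under the splitting convention of [1], the matrix used in each of the first six steps is independent of the vector it multiplies. Lemma A.4 is then immediate from Bernstein's inequality and a union bound, and the other lemmas hold with changes only in constants. The proof of Lemma A.4 given below is needed solely to treat the unsplit algorithm.

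## 4 Discussion and Generalizations

The proof isolates the benefit of pairing. Until $c$ is first updated, the two nodes of each pair carry opposite values of $w$. This forces $g_1=g_2$, so by (4) the two communities receive opposite signals. Mean-field updates have no such constraint, and can push both communities toward the same label [7].

The values of $t$ and $\lambda$ enter only through (1). Theorem 1 therefore also holds for deterministic misspecified values with $\hat t\asymp1$, $\hat\lambda-q=\Omega(\rho_n)$ and $\hat\lambda\le(p+q)/2$, with $\beta$ defined from these values; compare [1, Proposition 2].

The condition $\sqrt n\rho_n\to\infty$ is what lifts the signal above the noise in a single step. Sparser graphs would require following several noisy steps, as in [10], and we do not treat them.

## Appendix A: Proofs of Main Results

We prove four lemmas and then the theorem. The first bounds the average noise for all vectors at once, including those that depend on $A$.

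**Lemma A.1 (Average noise).** *There is a constant $C$ such that, with probability tending to one, $\|Rw\|_1\le Cn\sqrt d$ for all $w\in[-1,1]^n$.*

*Proof.* The maximum of $\|Rw\|_1$ equals the maximum of $\varepsilon^TRw$ over $\varepsilon,w\in\{\pm1\}^n$. Given the pairing, each such form is a sum of independent centered terms bounded by $2$, with variance $O(nd)$. For large $C$, Bernstein's inequality bounds the probability that it exceeds $Cn\sqrt d$ by $2e^{-2n}$. There are $4^n$ choices of $(\varepsilon,w)$. ∎

After steps 1 and 2 we still have $c_i=0$, so $\psi_i^{00}=\psi_i^{11}$. Hence for $w=w^1$ and $w=w^2$,
$$w_{z_i}=-w_{y_i}=\psi_i^{10}-\psi_i^{01},\qquad g_1=g_2=\frac8n\Big(\sum_{i\text{ of type }10}w_{z_i}-\sum_{i\text{ of type }01}w_{z_i}\Big). \tag{5}$$
Put $\Delta=(\alpha+\beta)g_1(w^1)$. By (4), $\bar h(w^1)$ equals $\Delta$ on $G_1$ and $-\Delta$ on $G_2$. The next lemma gives its size.

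**Lemma A.2 (First step).** *After step 1, $\sum_i|a_i|=O_P(n\sqrt d)$ and $|\Delta|=\Theta_P(d\sqrt{\rho_n})$.*

*Proof.* Condition on the pairing and on $w^0\in\{\pm1\}^n$. Let $\mu_1,\mu_2$ be the values of $\bar h(w^0)$ on $G_1,G_2$. Up to a constant, $a_i$ is the sum of the off-diagonal entries in row $z_i$ of $A$, with coefficients $\pm2t$. If $z_i\in G_j$, its mean is $\mu_j+O(\rho_n)$. Its variance is the same for all $i$:
$$s^2=4t^2\big[(m-1)p(1-p)+mq(1-q)\big]\asymp d .$$

By the central limit theorem, $g_1(w^0)$ and $g_2(w^0)$ are $O_P(n^{-1/2})$, and their sum has absolute value $\Theta_P(n^{-1/2})$. Since $\mu_1-\mu_2=(\alpha+\beta)(g_1+g_2)(w^0)$,
$$\mu_j/s=O_P(\sqrt{\rho_n}),\qquad|\mu_1-\mu_2|/s=\Theta_P(\sqrt{\rho_n}). \tag{6}$$
The first claim follows by Markov's inequality.

By (2), $w^1_{z_i}=-\frac13+\frac43F(a_i)$, where $F(a)=e^a/(3+e^a)$. Let $\Lambda$ be an independent variable with distribution function $F$, so that $\mathbb E|\Lambda|<\infty$. Berry–Esseen, applied given $\Lambda$, and the Lipschitz property of $\Phi$ give
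$$\mathbb EF(a_i)=P(a_i\ge\Lambda)=\Phi(\mu_j/s)+O(1/s)\qquad(z_i\in G_j).$$

Next we bound the variance of the sum in (5). Call its signed summands $Y_i$. For $i\ne i'$, the variables $Y_i$ and $Y_{i'}$ share only the entry $A_{z_iz_{i'}}$. Thus
$$\operatorname{Cov}(Y_i,Y_{i'})\le\tfrac12(V_{ii'}+V_{i'i}),\qquad V_{ii'}=\operatorname{Var}\mathbb E[Y_i\mid A_{z_iz_{i'}}].$$
Centered functions of distinct entries are orthogonal, so $\sum_{i'\ne i}V_{ii'}\le\operatorname{Var}Y_i\le1$. Hence $\operatorname{Var}\sum_iY_i\le2m$.

Chebyshev's inequality and the type counts now give
$$g_1(w^1)=\tfrac43\big[\Phi(\mu_1/s)-\Phi(\mu_2/s)\big]+O_P(d^{-1/2}).$$
By (6), the bracket has absolute value $\Theta_P(\sqrt{\rho_n})$. This dominates the error, because $\sqrt{d\rho_n}=\sqrt n\rho_n\to\infty$. ∎

Exchanging the names of $G_1$ and $G_2$ reverses the sign of $\Delta$ and changes neither the algorithm nor $R$. We name the communities so that $\Delta\ge0$. Lemma A.2 then says that $\sqrt d\ll\Delta\ll d$ in probability. The next four steps need no further probabilistic input.

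**Lemma A.3 (Elimination of states).** *Up to errors $o_P(1)$,*
$$g_1(w^2)=g_2(w^2)\ge1,\qquad g_1(w^3)\ge2,\quad g_2(w^3)\ge0,$$
$$g_1(w^k)\ge2,\quad g_2(w^k)=4\qquad(k=4,5).$$

*Proof.* Let $\eta=(\Delta\sqrt d)^{1/2}$, so that $\sqrt d\ll\eta\ll\Delta$. Call a pair *regular* if $|a_i|\le\eta$ after step 1 and $|(Rw^k)_v|\le\eta$ for both of its nodes and $1\le k\le4$. By Lemmas A.1 and A.2, only $O_P(n\sqrt d/\eta)=o_P(n)$ pairs are irregular. They affect $g_1,g_2$ by $o_P(1)$, and we suppress errors of this size. On regular pairs, each logit computed in steps 2–5 is given by (3) with $\bar h$ in place of $h$, up to $O(\eta)$.

A state is *eliminated* at a step if its logit is below another by $\Omega(\Delta)$, where state $00$ has logit $0$. An eliminated state has mass $o(1)$.

The table lists $(a,b,c)$ for regular pairs, followed by the states that may survive. The symbol $\circ$ means $o(\Delta)$, the entry $\Delta$ means $(1+o(1))\Delta$, and each $D$ is a positive quantity of order $d$.

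| Step | Type 11 | Type 10 | Type 01 | Type 00 |
|---|---|---|---|---|
| 2 | $(\circ,\Delta,0)$: 01 | $(\circ,-\Delta,0)$: 00, 10, 11 | $(\circ,\Delta,0)$: 01 | $(\circ,-\Delta,0)$: 00, 10, 11 |
| 3 | $(\circ,\Delta,D)$: 11 | $(\circ,-\Delta,\circ)$: 00, 10, 11 | $(\circ,\Delta,\circ)$: 01 | $(\circ,-\Delta,-D)$: 00, 10 |
| 4 | $(D,\Delta,D)$: 10, 11 | $(D,-\Delta,\circ)$: 10 | $(-D,\Delta,\circ)$: 01 | $(-D,-\Delta,-D)$: 00 |
| 5 | $(D,D,D)$: 10, 01, 11 | $(D,-D,\circ)$: 10 | $(-D,D,\circ)$: 01 | $(-D,-D,-D)$: 00 |

The surviving states can be read from the logits, so it remains to justify the one new logit in each row. Each community consists of four groups of $n/8+o_P(n)$ nodes, according to type and position in the pair. A group contributes at least $-1$ to its $g_j$. It contributes $1$ if its nodes are labeled correctly in every surviving state.

**Step 2.** The new $b$ is $\pm\Delta$ according to the community of $y_i$. In (5), we get $w_{z_i}=-1$ on type $01$. On type $10$ we get $w_{z_i}\ge0$, since state $01$ is eliminated. Thus $g_1=g_2\ge1$.

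**Step 3.** The equality $g_1(w^2)=g_2(w^2)$ is exact, so $\bar h(w^2)$ takes exactly opposite values of order $d$ on the two communities. Hence $c$ is $D$ on type $11$, $-D$ on type $00$, and $\circ$ on the mixed types. In $G_1$, only the $z$-nodes of type $10$ remain in doubt, so $g_1\ge2$. In $G_2$, only the $y$-nodes of type $10$ and the $z$-nodes of type $00$ remain in doubt, so $g_2\ge0$.

**Step 4.** By (4), $\bar h(w^3)\ge2\alpha$ on $G_1$ and $\bar h(w^3)\le-2\beta$ on $G_2$. Hence $a=\pm D$ according to the community of $z_i$. Only the $y$-nodes of type $11$ are now in doubt, so $g_1\ge2$ and $g_2=4$.

**Step 5.** In the same way, $b=\pm D$ according to the community of $y_i$. Every surviving state of type $11$ labels at least one node correctly, so its two groups together contribute at least $0$. All other groups are correct. Again $g_1\ge2$ and $g_2=4$. ∎

The theorem allows no exceptional pairs, so the last three updates need a noise bound at every node.

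**Lemma A.4 (Uniform noise).** $\max_{k\le5}\|Rw^k\|_\infty=o_P(d)$.

*Proof.* Let $L=\log^2n$. The *active* logits of a pair are the constant $0$ and those of $a,b,c$ that have been updated at least once. Its *gap* is the smallest distance between two active logits. Let $B_k$ be the set of nodes whose pair has gap below $2L$ after one of the steps $1,\dots,k$, with $B_0=\emptyset$.

The map $W$ from the logits to $(w_{z_i},w_{y_i})$ is Lipschitz, and has the following property.

> $(\ast)$ If the gap after step $k$ is at least $L-O(1)$, the output of $W$ is within $O(e^{-L})$ of a point of $\mathcal S=\{0,\pm\frac13,\pm1\}^2$. This point depends only on $k$ and on which active logit is largest. It has no zero coordinate unless $k=2$.

Indeed, the mass concentrates on a single state unless $k\le2$ and the largest active logit is $0$. In that case the point is $(-\frac13,\frac13)$ for $k=1$ and $(0,0)$ for $k=2$.

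**An auxiliary run.** Fix a pair $i$, an integer $0\le k\le5$, and a deterministic guess $\omega=(\omega^1,\dots,\omega^k)\in([-1,1]^2)^k$ for the values of $w$ on this pair. Hide the entries of $A$ that join pair $i$ to other pairs. Set $\tilde w^0=w^0$. For $l=1,\dots,k$, let $\tilde w^l$ equal $\omega^l$ on pair $i$, and define it on each pair $j\ne i$ as follows.

1. Compute the logits that pair $j$ would hold after step $l$ if the earlier iterates were $\tilde w^0,\dots,\tilde w^{l-1}$ and the four entries between pairs $i$ and $j$ were zero.
2. If their gap is at least $L$, apply $W$ to them.
3. Otherwise, reveal the four entries, recompute the logits with them, and apply $W$.

Let $H$ be the set of nodes outside pair $i$ whose entries are never revealed. Let $\mathcal F$ be generated by the pairing, $w^0$, and all entries that were unhidden from the start or have been revealed. Call $\omega$ *accurate* if each $\omega^l$ is within $n^{-10}$, coordinatewise, of the value of $w^l$ on pair $i$. The run has two properties.

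(i) *The set $H$ and the vectors $\tilde w^l$ are $\mathcal F$-measurable. Given $\mathcal F$, the entries between pair $i$ and $H$ are independent and have their original distributions.*

This holds because every decision to reveal uses only information already seen.

(ii) *If $\omega$ is accurate, then $\|\tilde w^l-w^l\|_\infty=O(n^{-6})$ for $l\le k$, and $H$ contains every node outside $B_k$ and pair $i$.*

To see this, note that omitting four entries changes the logits by $O(1)$. When the gap is at least $L$, it therefore changes the output by $O(e^{-L})\le n^{-10}$, by $(\ast)$. The logits are $O(n)$-Lipschitz functions of the earlier iterates in the sup norm. The largest error $e_l$ up to step $l$ thus satisfies $e_0=0$ and $e_l\le Cne_{l-1}+n^{-10}$, which gives $e_k=O(n^{-6})$. Consequently the logits in item 1 are within $O(1)$ of the true ones, and a true gap of at least $2L$ causes no reveal.

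**Near ties are rare.** We show by induction that $P(z_i\in B_k)\to0$ for $k\le5$. This probability does not depend on $i$, so it also gives $|B_k|=o_P(n)$.

Assume the claim for some $k\le4$. With probability tending to one, pair $i$ lies outside $B_k$ and
$$\sum_{x\notin B_k}(w^l_x)^2\ge n/17\qquad(0\le l\le k).$$
For $l=0$ this holds because $w^0\in\{\pm1\}^n$, and for $l=1,3,4$ it follows from $(\ast)$. For $l=2$, Lemma A.3 gives $\|w^2\|_1\ge n/4-o_P(n)$, and we apply Cauchy–Schwarz.

On this event, $(\ast)$ provides an accurate $\omega\in\mathcal S^k$. By (ii), its run satisfies
$$\sum_{x\in H}(\tilde w^l_x)^2\ge n/20\qquad(0\le l\le k). \tag{7}$$
If pair $i$ then enters $B_{k+1}$, its logits after step $k+1$, computed from $\tilde w^0,\dots,\tilde w^k$ and the full matrix $A$, have gap below $3L$. As $\mathcal S^k$ has bounded size, it suffices to show for each fixed $\omega$ that this small gap and (7) occur together with probability $o(1)$.

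Consider a difference of two active logits of pair $i$. By (3), one of the two nodes, say $v$, enters it through exactly one term $\pm h_v(\tilde w^l)$. We may take $v=y_i$ for $b-0$ and $a-c$, and $v=z_i$ for the other differences.

Condition on $\mathcal F$ and on the row of the other node. By (i), the difference is a constant plus $\pm2t\sum_{x\in H}A_{vx}\tilde w^l_x$, a sum of independent bounded terms. On the $\mathcal F$-measurable event (7), its variance is $\Omega(d)$. By Berry–Esseen, the difference lies in $[-3L,3L]$ with probability $O(L/\sqrt d)=o(1)$. There are at most six differences, so the induction is complete.

**Concentration.** Take $k=5$, and let $\omega$ range over a grid of $n^{O(1)}$ points, fine enough always to contain an accurate guess. For $v$ in pair $i$, property (i) and Bernstein's inequality show that each of the bounds
$$\Big|\sum_{x\in H}R_{vx}(1\pm\tilde w^l_x)\Big|\le d^{2/3},\qquad\Big|\sum_xR_{vx}\Big|\le d^{2/3}$$
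fails with probability $\exp(-\Omega(d^{1/3}))$. Since $d\ge\sqrt n$ for large $n$, with probability tending to one they hold for all $i,v,\omega,l$ and both signs.

Choose an accurate $\omega$. By (ii), a node $x\notin H$ is either in pair $i$, where $R_{vx}=0$, or in $B_5$. Moreover, $R_{vx}(1\pm\tilde w^l_x)\ge-2p$ always. Therefore
$$\pm(R\tilde w^l)_v=\sum_xR_{vx}(1\pm\tilde w^l_x)-\sum_xR_{vx}\ge-2d^{2/3}-2p|B_5| .$$
Using both signs and (ii), we obtain
$$\|Rw^l\|_\infty\le2d^{2/3}+2p|B_5|+O(n^{-5})=o_P(d).\qquad∎$$

**Proof of Theorem 1.** Let $\sigma=2\cdot\mathbf 1_{G_1}-\mathbf 1$. Bernstein's inequality and a union bound give $\|R\sigma\|_\infty=o_P(d)$. We work on an event of probability tending to one on which this bound and Lemmas A.3 and A.4 hold with deterministic $o(\cdot)$ errors.

**Analysis of the second meta iteration.** Suppose $g_1\ge2$ and $g_2\ge0$. By (4), $\bar h\in[2\alpha,4\alpha+4\beta]$ on $G_1$ and $\bar h\le-2\beta$ on $G_2$. If also $g_2=4$, then $\bar h\ge2\alpha+4\beta$ on $G_1$, and the two values of $\bar h$ sum to $(\alpha-\beta)(g_1-4)\le0$.

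The logits $a,b,c$ held after step 6 were computed from $w^3,w^4,w^5$, respectively. By Lemmas A.3 and A.4, for large $n$ every pair satisfies the following, with an error of at most $\beta/2$ in each logit:
$$\begin{aligned}
&a_i\in[2\alpha,\,4\alpha+4\beta]\ \text{ if }z_i\in G_1, &&a_i\le-2\beta\ \text{ if }z_i\in G_2,\\
&b_i\in[2\alpha,\,4\alpha+4\beta]\ \text{ if }y_i\in G_1, &&b_i\le-2\beta\ \text{ if }y_i\in G_2,\\
&c_i\ge4\alpha+8\beta\ \text{ on type }11, &&c_i\le-4\beta\ \text{ on type }00,\\
&c_i\le0\ \text{ on types }10\text{ and }01.
\end{aligned} \tag{8}$$
For each type, (8) places the logit of the true state at least $2\beta$ above the other three. Allowing for the errors leaves a margin of $\beta$. The true state therefore has mass at least $1-3e^{-\beta}$ in every pair, and
$$\|u-\mathbf 1_{G_1}\|_1\le3ne^{-\beta}. \tag{9}$$

**Analysis of the later iterations.** Suppose (8) holds, with the same allowance for error, after some step $k\ge6$. By (9), $\|w^k-\sigma\|_1\le6ne^{-\beta}\le1$. Hence
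$$h_v(w^k)=h_v(\sigma)+O(1)=\bar h_v(\sigma)+o(d)$$
uniformly in $v$ and $k$. Since $g_1(\sigma)=g_2(\sigma)=4$, the logit updated at step $k+1$ again satisfies its part of (8). The other two logits are unchanged. By induction, (8) and (9) hold after every step $k\ge6$. ∎
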